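\documentclass{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\nxt}{\mathrm{next}}

\begin{document}

\title{A Simpler Construction of Compact Oracles for\\Approximate Distances in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $(1+\eps)$--approximate distance oracle stores a graph so that the distance between any two nodes can be estimated quickly. For undirected planar graphs, Thorup's oracle takes space $O(n\eps^{-1}\log n)$ and query time $O(\eps^{-1})$. In 2011, Sommer obtained two better tradeoffs. Up to factors polynomial in $\log(1/\eps)$ and $\log^*n$, they are:
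\begin{itemize}
\item space $n\log n$ and query time $\eps^{-1}$, for polynomial edge weights;
\item space $n\log\log n$ and query time $\eps^{-1}+\log\log\log n$, for polylogarithmic average weight.
\end{itemize}
We give an elementary proof of both. Beyond Thorup's labels it uses only textbook facts. It needs no exact distance oracle, Cycle MSSP, Monge search or sparse neighborhood cover. It also removes every $\log^*n$ factor from the bounds and shortens the preprocessing.
\end{abstract}

\section{Introduction}

A {\em distance oracle} is a data structure that answers distance queries in a fixed graph. It is {\em $(1+\eps)$--approximate} if each answer lies between the true distance and $1+\eps$ times that distance. For the planar oracles of Thorup~\cite{Tho04} and Klein~\cite{Kle02}, the product of space and query time is $O(n\eps^{-2}\log n)$. Sommer~\cite{Som11} made this product nearly linear in $1/\eps$, and for moderate edge weights he also removed the factor $\log n$.

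His proof combines Thorup's labels with four substantial tools: sparse neighborhood covers~\cite{BLT07}, the Cycle MSSP structure and an exact oracle of Mozes and Sommer~\cite{MS12}, and the Monge-based version of Dijkstra's algorithm~\cite{FR06}. The conference version with Kawarabayashi and Thorup~\cite{KST13} also builds on sparse covers and~\cite{MS12}. (It extends the first tradeoff to arbitrary weights, an extension we do not treat.) Later oracles are better in some parameters, but they do not imply Sommer's bounds for all $\eps$; see Table~\ref{tab:results}. The one with the best dependence on $\eps$, by Le~\cite{Le23}, uses the exact oracle of Long and Pettie~\cite{LP21}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Space & Query & Reference\\
\hline\hline
$n\eps^{-1}\log n$ & $\eps^{-1}$ & \cite{Tho04}\\
$n\eps^{-2}$ & $\eps^{-2}$ & \cite{LW21}\\
$n\log n\,(L^{2+o(1)}+\log^*n)$ & $\eps^{-o(1)}$ & \cite{Le23}\\
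\hline
$n(\log n+L)\log L\log^*n$ & $\eps^{-1}L^2\log L\log^*n$ & \cite{Som11}, polynomial weights\\
$n(\log\log n+L)\log L\log^*n$ & $\eps^{-1}L^2\log L\log^*n+\log\log\log n$ & \cite{Som11}, moderate weights\\
\hline\hline
$n(\log n+L)\log L$ & $\eps^{-1}L^2\log L$ & Theorem~\ref{thm:poly}\\
$n(\log\log n+L)\log L$ & $\eps^{-1}L^2\log L+\log\log\log n$ & Theorem~\ref{thm:moderate}\\
\hline
\end{tabular}
\caption{$(1+\eps)$--approximate oracles for undirected planar graphs, with $L=\log(1/\eps)$ and $O(\cdot)$ omitted.}
\label{tab:results}
\end{table}

We prove Theorems 1 and 2 of~\cite{Som11} without those four tools, and with slightly better bounds. Weights are normalized so that the smallest is $1$. For $\eps>1/4$, use the oracle for $\eps=1/4$.

\begin{theorem}\label{thm:poly}
Let $0<\eps\le1/4$. Every undirected planar graph with $n$ nodes and edge weights polynomial in $n$ has a $(1+\eps)$--approximate distance oracle of size $O(n[\log n+\log(1/\eps)]\log\log(1/\eps))$ with query time $O(\eps^{-1}\log^2(1/\eps)\log\log(1/\eps))$. It can be built in time $O(n\eps^{-2}\log^3n)$.
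\end{theorem}

\begin{theorem}\label{thm:moderate}
Let $0<\eps\le1/4$ and fix $\theta\ge0$. Every undirected planar graph with $n$ nodes and average edge weight at most $\log^\theta n$ has a $(1+\eps)$--approximate distance oracle of size $O(n[\log\log n+\log(1/\eps)]\log\log(1/\eps))$ with query time $O(\eps^{-1}\log^2(1/\eps)\log\log(1/\eps)+\log\log\log n)$. It can be built in time $O(n\eps^{-2}\log^3n)$.
\end{theorem}

\paragraph{Techniques}
We split the graph recursively along shortest paths, following~\cite{LT79,Tho04}. In a region, the rounded distances from a node to the separator form one of $\mathrm{poly}(1/\eps)$ {\em patterns}. A large region can afford a table with an answer for each pair of patterns, and a node needs only $O(\log(1/\eps))$ bits per level to name its pattern. In a small region we recover the distances to the separator by following shortest paths, with a few stored shortcuts.

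Much of this comes from earlier work. Rounded patterns are due to Weimann and Yuster~\cite{WY16}, and tables over pairs of them to Gu and Xu~\cite{GX19}. The polynomial count is the argument of Li and Parter~\cite{LP19}; see~\cite{FMW26} for the tight count in unweighted graphs. Le~\cite{Le23} uses such tables down to regions of size $\mathrm{poly}(1/\eps)$ and notes that pattern names are short. Shortest paths to a face change little along the face, which is the basis of Klein's MSSP structure~\cite{Kle05}, and our gates in Section~\ref{sec:path} correspond to the contractions of Das et al.~\cite{DKPW22}. Layering is from~\cite{Bak94,Tho04}. The reduction to additive stretch, the landmarks and both ways of finding the scale of a query follow Sommer~\cite{Som11}.

The part that appears to be new is Lemma~\ref{lem:path}, which handles the small regions. It lets the query choose the precision, so one copy serves $\log(1/\eps)$ distance scales. This saving pays for running the plain separator recursion to the very end, where~\cite{Som11,Le23} switch to an exact oracle.

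\section{Preliminaries}

We work in the word RAM. Words have $\Omega(\log n)$ bits, a path length fits in $O(1)$ words, and arithmetic, including rounding and $\ceil{\log x}$, takes constant time. Logarithms are binary, and inside $O(\cdot)$ they are read as at least $1$. Edge weights are positive. We assume that the input graph $G$ is simple and connected. If it has several components, we record the component of each node and join the components by bridges of weight $1$.

\subsection{Approximate Distance Labels}

We use the following result only for landmarks and for finding the scale of a query.

\begin{lemma}[{Thorup~\cite[Theorems~3.16 and~3.19]{Tho04}}]\label{lem:thorup}
In time $O(n\eps^{-2}\log^3n)$ one can give each node of an undirected planar graph a label of $O(\eps^{-1}\log n)$ words, such that the labels of two nodes yield a $(1+\eps)$--approximation of their distance in time $O(\eps^{-1})$.
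\end{lemma}

\subsection{Covers and Facial Paths}

Let $I$ be a set of nodes on a path, and measure positions along the path from the first node of $I$. The {\em $\sigma$--cover} of $I$ consists of the first node of $I$, if there is one, in each interval $[i\sigma,(i+1)\sigma)$; compare~\cite{KS98}. Each node of $I$ is within distance $\sigma$ of the cover node of its interval.

A path in a plane graph is {\em facial} if it is a contiguous part of the boundary of a face. A shortest path $Q$ in a plane graph $H$ can be made facial by {\em cutting} the plane along it. In the resulting graph $H'$, two copies of $Q$ with common endpoints bound a new face. If $q\in Q$ has copies $q',q''$, then
\begin{equation}\label{eq:cut}
d_H(v,q)=\min\{d_{H'}(v,q'),\,d_{H'}(v,q'')\},
\end{equation}
where either copy may stand for a node $v\in Q$. Indeed, paths in $H'$ project to $H$. Conversely, some shortest path from $v$ to $q$ follows $Q$ from its first contact with $Q$, and this path survives the cut.

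\subsection{Two Consequences of Planarity}

In this subsection, $Q$ is a facial path in a connected plane graph with distance function $d$.

\begin{lemma}\label{lem:cross}
Let $u,v$ be nodes, let $\lambda$ be real, and let $A=\{x: d(u,x)-d(v,x)\le\lambda\}$. No four nodes, in their order along $Q$, lie alternately inside and outside $A$.
\end{lemma}
\begin{proof}
By the triangle inequality, $d(u,x)-d(v,x)$ does not increase as $x$ moves along a shortest path to $u$, and it does not decrease as $x$ moves along a shortest path to $v$. So $A$ and its complement both induce connected subgraphs. By the Jordan curve theorem, two disjoint paths cannot join alternating pairs of nodes on a face.
\end{proof}

\begin{lemma}[Few patterns; after~\cite{LP19}]\label{lem:patterns}
Let $C$ be a set of at most $t$ nodes of $Q$, where $t$ is an integer, and let $\sigma>0$. Suppose that each node $v$ has an offset $a_v$ with $|d(v,p)-a_v|\le t\sigma$ for all $p\in C$. Then only $O(t^6)$ of the vectors
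\[
z_v=\bigl(\ceil{(d(v,p)-a_v)/\sigma}\bigr)_{p\in C}
\]
are distinct.
\end{lemma}
\begin{proof}
Encode $z_v$ as the subset $\{(p,y):y\le z_v(p)\}$ of $C\times\{-t,\dots,t\}$. The Sauer--Shelah lemma~\cite{Sau72} says that a family of subsets of an $N$-element set has $O(N^3)$ members if it shatters no four elements. Here $N=O(t^2)$.

Four shattered elements would have distinct nodes $p_1,\dots,p_4$, which we number along $Q$. The set of some node $u$ would contain just the first and third element, and that of some $v$ just the second and fourth. Then $z_u>z_v$ at $p_1,p_3$ and $z_u<z_v$ at $p_2,p_4$. This contradicts Lemma~\ref{lem:cross} with $\lambda=a_u-a_v$.
\end{proof}

Fix an order on the edges. For $q\in Q$ and $v\ne q$, let $\nxt(v,q)$ be the earliest edge that begins a shortest path from $v$ to $q$. Put $\nxt(q,q)=\bot$.

\begin{lemma}[Few changes]\label{lem:changes}
As $q$ runs along $Q$, the value $\nxt(v,q)$ changes at most $2\deg(v)$ times.
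\end{lemma}
\begin{proof}
Let the edge $e=vx$ be earlier than $e'=vx'$, and let $w$ denote weight. The inequality $d(x,q)-d(x',q)\le w(e')-w(e)$ holds when $\nxt(v,q)=e$ and fails when $\nxt(v,q)=e'$. By Lemma~\ref{lem:cross}, the sequence of edges $\nxt(v,q)$ has no subsequence $abab$ with $a\ne b$. Such a sequence on $\deg(v)$ symbols has at most $2\deg(v)-1$ runs~\cite{DS65}. The entry $\bot$ adds at most two changes.
\end{proof}

\section{$(1+\eps)$--Approximate Distance Oracle}

\subsection{Overview}

Both theorems follow from an oracle for graphs of small radius, which we construct in Section~\ref{sec:additive}. Think of $k$ as $1/\eps$. The parameter $\delta$ is chosen by the query.

\begin{theorem}[Adjustable additive stretch]\label{thm:additive}
Let $16\le k\le n$ be an integer. Let $H$ be a simple planar graph with $m\le n+1$ nodes, all within distance $4k^2$ of a root. In time $O(mk^2\log^2n\log k)$ one can build a data structure of size $O(m\log k\log\log k)$ with the following property. Given nodes $u,v$ and an integer $\delta\ge1$, it returns in time $O(k\log^2k\log\log k)$ an estimate that is at least $d_H(u,v)$. If $d_H(u,v)\le k\delta$, the estimate is at most $d_H(u,v)+8\delta$.
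\end{theorem}

This takes the place of the additive-stretch oracle of~\cite{Som11}, which we neither use nor reprove. That oracle is smaller by a factor of about $\log k$, but each copy serves a single scale.

\subsection{High-level Construction: Preprocessing and Query Algorithms}

Write $d=d_G(u,v)$ for the distance being queried. We assume $u\ne v$, so $d\ge1$.

\begin{proposition}\label{prop:scales}
Let $k$ and $M$ be powers of two with $16\le k\le n$ and $1\le M\le n^{O(1)}$. In time $O(nk^2\log^3n)$ one can build a data structure for $G$ of size $O(n\log(kM)\log\log k)$ with the following property. Given $u,v$ and a {\em scale} $D\in\{1,2,4,\dots,M\}$, it returns in time $O(k\log^2k\log\log k)$ an estimate that is at least $\min\{d,2D\}$. If $d\le D$, the estimate is at most $d+8D/k$.
\end{proposition}

\begin{proof}
{\em Preprocessing.} Fix a shortest-path tree of $G$, and call the distance of a node from its source the {\em height} of that node. For $j=0,\dots,\floor{\log_kM}$, put $\Delta=k^{j+1}$ and do the following.

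For each $i$ such that some height lies in $[i\Delta,(i+1)\Delta)$, take the subgraph induced by the nodes of height in $[(i-1)\Delta,(i+2)\Delta)$. Add a new root, joined by an edge of weight $\Delta$ to each node that has no tree parent in the subgraph. Call the result the {\em layer} $H_{j,i}$. It is planar, because its root arises by contracting the connected set of lower nodes, or has degree one if that set is empty. All its nodes are within $4\Delta$ of the root. Measure lengths in units of $k^{j-1}$, so that $4\Delta$ is $4k^2$ units, and apply Theorem~\ref{thm:additive}.

For each $j$, a node lies in at most three layers and stores its name in each. So each $j$ costs space $O(n\log k\log\log k)$ and time $O(nk^2\log^2n\log k)$. There are at most $\log(kM)/\log k$ values of $j$.

{\em Query.} Choose $j$ with $k^j\le D<k^{j+1}=\Delta$, and $i$ such that the height of $u$ lies in $[i\Delta,(i+1)\Delta)$. If $v\notin H_{j,i}$, return $\infty$. Otherwise query $H_{j,i}$ with the integer $\delta=D/k^j$. A $u$--$v$ path in the layer is either a path of $G$ or passes through the root and has length at least $2\Delta$. This gives the lower bound. If $d\le D$, the layer contains a shortest $u$--$v$ path of $G$. The upper bound follows because $k\delta$ units equal $D$ and $8\delta$ units equal $8D/k$.
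\end{proof}

For the two main theorems, let $k$ be the least power of two with $k\ge32/\eps$. If $k>n$, we store $G$ and run Dijkstra's algorithm at query time, which takes time $O(k\log k)$. So assume $k\le n$. Call a scale $D$ {\em good} if $d\le D\le4d$. At a good scale, Proposition~\ref{prop:scales} returns a $(1+\eps)$--approximation.

\begin{proof}[Proof of Theorem~\ref{thm:moderate}]
Let $\rho=k\log^{\theta+1}n$, and let $M$ be the least power of two with $M\ge k\rho$. Then $\log M=O(\log\log n+\log k)$.

{\em Preprocessing.} Build the structure of Proposition~\ref{prop:scales} twice: a fine copy with parameters $(k,2M)$ and a coarse copy with parameters $(16,M)$. A walk around a spanning tree of $G$ has length $O(n\log^\theta n)$. Its $\rho$--cover is a set of $O(1+n/(k\log n))$ {\em landmarks}. Each node $v$ stores a landmark $l_v$ within distance $\rho$, and each landmark stores its label from Lemma~\ref{lem:thorup} for stretch $1+1/k$. As $k\le n$, these labels take space $O(n+k\log n)=O(n\log k)$. The space and preprocessing bounds follow.

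{\em Query.} Say that $D$ {\em passes} if the coarse copy returns less than $2D$ at scale $D$. This test takes constant time. If $D$ passes then $d<2D$, and if $D$ fails then $d>D$. We regard $D=1/2$ as failing.

If $M$ fails, then $\rho<d/k$. Return $2\rho$ plus the label estimate for $l_u,l_v$. This is at least $d$ and at most $2\rho+(1+1/k)(d+2\rho)\le(1+6/k)d$.

If $M$ passes, binary search finds a $D$ that fails while $2D$ passes. It takes time $O(\log\log M)=O(\log\log\log n+\log\log k)$. Now $D<d<4D$, so the scale $4D\le2M$ is good, and we query the fine copy there.
\end{proof}

\subsection{Polynomial Weights}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Apply Proposition~\ref{prop:scales} with $M=n^{O(1)}$ at least four times the diameter. Also store the labels of Lemma~\ref{lem:thorup} for stretch $3/2$ at all nodes, in space $O(n\log n)$. Their estimate, rounded up to a power of two, is a good scale and is found in constant time.
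\end{proof}

\section{Additive-Stretch Approximate Distance Oracle}\label{sec:additive}

\subsection{Overview}

We now prove Theorem~\ref{thm:additive}. We decompose $H$ recursively into regions. Large regions get a table indexed by patterns. Small regions get the following structure, which we build in Section~\ref{sec:path}.

\begin{lemma}[Distances to a path]\label{lem:path}
Fix $0<\gamma\le1/7$. Let $P$ be a set of nodes on a shortest path $Q$ in a connected plane graph with $m$ edges. In time $O(|P|\,m\log^2m)$ one can build a data structure of size $O(m\log\log m)$ for the following query. Given a node $v$, a number $\delta>0$, and a set $X\subseteq P$ contained in a subpath of $Q$ of length $\ell$, it returns for every $q\in X$ a value in $[d(v,q),\,d(v,q)+3\delta]$. The query takes time
\[
O\bigl((|X|+\ell/\delta+m^\gamma)\log m\log\log m\bigr).
\]
\end{lemma}

\subsection{Definitions}

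We may assume that $H$ has at least three nodes. Let $T$ be a shortest-path tree from the root, and let $h(v)$ be the distance of $v$ from the root. The {\em root path} of $v$ is the path in $T$ from the root to $v$. Embed $H$ and triangulate it with dummy edges, which paths may not use. The edges outside $T$ form a spanning tree $T^*$ of the dual graph, with $O(m)$ triangles as its nodes and maximum degree three. Each node of $H$ picks an incident triangle as its {\em home}.

\paragraph{Regions}
A {\em region} $R$ is a subtree of $T^*$, and $|R|$ is its number of triangles. Its {\em exits} are the edges of $T^*$ with exactly one end in $R$. Its {\em corners} are the nodes of its triangles. The first region is $T^*$. From each region we delete one triangle, its {\em center}, and the remaining components are its children. If $R$ has at most two exits, the center is a centroid of $R$. If $R$ has three exits, the center is the median in $R$ of their inner ends, so that each child has at most two exits.

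Thus no region has more than three exits, and sizes at least halve every two generations. For any $r$, a triangle lies in at most two regions of size in $[r,2r)$. Summing a geometric series, there are $O(m/r)$ regions of size at least $r$.

\paragraph{Separators}
Each exit is dual to an edge $xy$. The root paths of these nodes $x,y$ form the {\em frame} of $R$. The {\em separator} $S_R$ consists of the frame and the root paths of the three nodes of the center. It has at most nine paths, and it contains the frame of each child.

Let $H_R$ consist of the non-dummy sides of the triangles of $R$ and the root paths of all corners. In it, suppress each node of degree two other than the corners and the root, adding the two weights. Then $H_R$ is a connected plane graph of size $O(|R|)$, and the paths of $S_R$ are shortest paths in it. Write $d_R$ for its distance function, so $d_R\ge d_H$. If $R\subseteq R'$, the nodes of $H_R$ are nodes of $H_{R'}$, and $d_{R'}\le d_R$.

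The {\em portals} of a path of $S_R$ are the $1$--cover of its nodes in $H_R$. Let $P_R$ be the set of all $O(k^2)$ portals of $R$.

\begin{claim}\label{claim:regions}
Let $\pi$ be a path in $H$ from a corner $u$ of $R$ to a node $v$.
\begin{enumerate}
\item[(a)] Until it meets the frame of $R$, the path $\pi$ uses only sides of triangles of $R$. In particular, $\pi$ lies in $H_R$ if $R=T^*$ or if $\pi$ misses the separator of the parent of $R$.
\item[(b)] If $R$ is the smallest region containing the homes of $u$ and $v$, then $\pi$ meets $S_R$.
\end{enumerate}
\end{claim}
\begin{proof}
Take a triangle in $R$ and one outside $R$. The path between them in $T^*$ uses an exit, dual to some edge $xy$. The cycle that $xy$ closes in $T$ separates the two triangles, so any node they share is on the frame. Hence, if a corner of $R$ is not on the frame, all its triangles belong to $R$. This gives (a).

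For (b), suppose that $\pi$ misses $S_R$. Then the home of $u$ is not the center, so it lies in a child $R'$. The path misses the frame of $R'$, so by (a), $v$ is a corner of $R'$ that is not on its frame. Thus $R'$ also contains the home of $v$, a contradiction.
\end{proof}

\paragraph{Patterns}
The {\em pattern} of a corner $v$ in $R$ is the vector $(\ceil{d_R(v,p)})_{p\in P_R}$. There are only $k^{O(1)}$ patterns in $R$. To see this, cut $H_R$ along one path of $S_R$. Every node is still within $8k^2$ of every copy of a portal of that path: follow $T$ towards the root until the new face is reached, then go around the face. By Lemma~\ref{lem:patterns} with $t=8k^2$, $\sigma=1$ and $a_v=0$, each copy of the path gives $k^{O(1)}$ vectors. By~\eqref{eq:cut}, at most eighteen such vectors determine the pattern.

Fix an absolute constant $c\ge7$ such that the number of pairs of patterns in any region is $O(k^{c-6})$. Call $R$ {\em large} if $|R|\ge k^c$, and {\em small} otherwise.

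\subsection{Preprocessing Algorithm}

For patterns $\alpha,\beta$ in a large region $R$, define
\[
\mathrm{Tab}_R(\alpha,\beta)=\min\ \bigl\{\alpha(p)+d_{R'}(p,q)+d_{R'}(q,p')+\beta(p')\bigr\},
\]
where the minimum is over all $p,p'\in P_R$, all regions $R'\supseteq R$, and all $q\in P_{R'}$.

\begin{tabbing}
\qquad\=\qquad\=\kill
{\bf preprocess} $H$\\
\> build the tree of regions and prepare it for constant-time lowest common ancestor queries~\cite{HT84}\\
\> {\sc For Each} large region $R$\\
\> \> number its patterns and store $\mathrm{Tab}_R$\\
\> {\sc For Each} node $v$\\
\> \> pack into one bit string, in order of depth, its pattern numbers in the large regions containing its home\\
\> {\sc For Each} small region $R$ and each path $Q$ of $S_R$\\
\> \> store the structure of Lemma~\ref{lem:path} for the portals of $Q$ in $H_R$, with $\gamma=1/c$
\end{tabbing}

\paragraph{Space requirements}
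The tree and its ancestor structure take space $O(m)$. There are $O(m/k^c)$ large regions, so the tables take space $O(m)$. The bit string of a node has $O(\log n)$ fields of $O(\log k)$ bits, so it fits in $O(\log k)$ words. A small region takes space $O(|R|\log\log k)$, and each triangle lies in $O(\log k)$ small regions. The total is $O(m\log k\log\log k)$.

\paragraph{Preprocessing time}
Each $H_R$ is obtained from the graph of its parent in time linear in that graph. Running Dijkstra's algorithm from the portals and sorting the patterns takes time $O(|R|k^2\log n)$, hence $O(mk^2\log^2n)$ over all regions. A table entry is a minimum of $O(k^6\log n)$ terms, so all tables take time $O(m\log n)$. The small regions take time $O(mk^2\log^3k)$. The total is $O(mk^2\log^2n\log k)$.

\subsection{Query Algorithm}

\begin{tabbing}
\qquad\=\qquad\=\qquad\=\kill
{\bf query} $(u,v,\delta)$\\
\> let $Z$ be the lowest common ancestor of the regions centered at the homes of $u$ and $v$\\
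\> {\sc For Each} small region $R\supseteq Z$ and each path $Q$ of $S_R$\\
\> \> take the $\delta$--cover of the nodes of $Q$ in $H_R$\\
\> \> let $X$ be the set of cover nodes whose intervals meet $[h(u)-k\delta,\,h(u)+k\delta]$\\
\> \> for all $q\in X$, estimate $d_R(u,q)$ and $d_R(v,q)$ by Lemma~\ref{lem:path}; each sum is a candidate\\
\> {\sc If} some large region contains $Z$\\
\> \> let $R$ be the smallest one; the entry of $\mathrm{Tab}_R$ for the patterns of $u$ and $v$ is a candidate\\
\> return the least candidate
\end{tabbing}

\paragraph{Running time}
Since $\delta$ is an integer, $X$ consists of portals, and we find them by binary search. There are at most $2k+1$ of them, on a subpath of length $O(k\delta)$. For small $R$, the graph $H_R$ has $O(k^c)$ edges, so a call to Lemma~\ref{lem:path} takes time $O(k\log k\log\log k)$. This includes finding $u$ and $v$ in $H_R$ by binary search. There are $O(\log k)$ calls and at most one table lookup.

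\paragraph{Stretch analysis}
Every candidate is at least the length of some $u$--$v$ walk in $H$. Now let $\pi$ be a shortest $u$--$v$ path, of length at most $k\delta$. Among the regions that the query inspects, let $R$ be the largest whose separator meets $\pi$. It exists by Claim~\ref{claim:regions}(b), applied to $Z$.

Suppose that $R$ is small. Its parent, if any, is also inspected, so $\pi$ lies in $H_R$ by Claim~\ref{claim:regions}(a). Let $x$ be a node of $\pi$ on a path $Q$ of $S_R$. Since $|h(x)-h(u)|\le k\delta$, some $q\in X$ is within $\delta$ of $x$ along $Q$. The detour to $q$ adds at most $2\delta$, and the two estimates add at most $6\delta$.

Suppose that $R$ is large. Let $x$ and $y$ be the first and last nodes of $\pi$ on $S_R$. By Claim~\ref{claim:regions}(a), they are corners of $R$, and the subpaths $\pi[u,x]$ and $\pi[y,v]$ lie in $H_R$. Let $R'\supseteq R$ be the largest region whose separator meets $\pi[x,y]$, say in $z$. By the same claim, $\pi[x,y]$ lies in $H_{R'}$. Choose portals $p,p'\in P_R$ and $q\in P_{R'}$ within distance $1$ of $x$, $y$ and $z$ along their separator paths. The three detours add at most $6$, and rounding adds at most $2$. So the table entry is at most $d_H(u,v)+8$.

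In both cases some candidate is at most $d_H(u,v)+8\delta$. This proves Theorem~\ref{thm:additive}, given Lemma~\ref{lem:path}.

\section{Distances to a Shortest Path}\label{sec:path}

It remains to prove Lemma~\ref{lem:path}. By~\eqref{eq:cut}, we may cut along $Q$, treat the two copies separately, and return the smaller answer. So assume that $Q$ is facial.

\subsection{Definitions}

A {\em block} is a set $I$ of nodes that are consecutive in $P$. Let $s(I)$ be the number of changes of $\nxt(v,q)$ as $q$ runs through $I$, summed over all nodes $v$. Lemma~\ref{lem:changes} gives $s(P)\le4m$. Let $V_I$ consist of $I$ and the nodes $v$ for which $\nxt(v,\cdot)$ is not constant on $I$. If $|I|\ge2$, each node of $I$ also has a change, because of its entry $\bot$. In that case $|V_I|\le s(I)$.

The {\em route} from $v$ to $q$ is the shortest path that follows the edges $\nxt(\cdot,q)$. The routes from $v$ to the nodes of $I$ coincide up to their first node in $V_I$. We call this node the {\em gate} $g_I(v)$. Thus
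\begin{equation}\label{eq:gate}
d(v,q)=d(v,g_I(v))+d(g_I(v),q)\qquad\text{for all }q\in I.
\end{equation}
For a block $J\subseteq I$ we have $V_J\subseteq V_I$, and so $g_J(v)=g_J(g_I(v))$.

\subsection{Preprocessing Algorithm}

Every pointer from one node to another is stored together with their distance. Data is kept in sorted arrays, so a {\em lookup} takes time $O(\log m)$. Each node $v$ stores a pointer to $g_P(v)$.

We then process blocks recursively, starting with $P$. A singleton needs nothing. For any other block $I$, put $s=s(I)$ and $\tau=\floor{s^{\gamma/2}}+1\ge2$. List the $s$ changes in their order along $I$, and cut $I$ at the changes numbered $\ceil{is/\tau}$ for $0<i<\tau$. This gives between two and $\tau$ {\em children} $J$, each with $s(J)\le s/\tau$. The block stores three things.

\begin{enumerate}
\item {\em Steps.} For each $v\in V_I$ and each maximal run of $I$ on which $\nxt(v,\cdot)$ equals an edge $vx$, store a pointer from $v$ to $g_I(x)$. There are at most $s+|V_I|\le2s$ runs.

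\item {\em Shortcuts.} Let $J$ be a child. At each $v\in V_I\setminus V_J$, one run contains all of $J$. The steps for these runs form a forest on $V_I$, in which the root above $v$ is $g_J(v)$. Group the nodes of this forest by depth modulo $\tau$, and give each node in the smallest of the $\tau$ groups a pointer to its root. This takes at most $s/\tau$ pointers per child, so at most $s$ in all. Now, from any $v\in V_I$, we reach $g_J(v)$ and learn its distance with $O(\tau)$ lookups.

\item {\em Patterns.} Let $\ell_I$ be the length of the subpath that $I$ spans, and put $\sigma_I=\ell_I/\tau^2$. Apply Lemma~\ref{lem:patterns} to the $\sigma_I$--cover of $I$, with $\sigma=\sigma_I$, $t=\tau^2+1$, and $a_v$ the distance from $v$ to the first node of $I$. Store each distinct vector once, in total space $O(t^7)=O(s^{7\gamma})=O(s)$. Each $v\in V_I$ stores $a_v$ and the address of $z_v$. If $q\in I$ has cover node $p$, then
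\begin{equation}\label{eq:read}
d(v,q)\ \le\ a_v+\sigma_I\,(z_v(p)+1)\ \le\ d(v,q)+3\sigma_I.
\end{equation}
\end{enumerate}

\paragraph{Space requirements}
The blocks on one level of the recursion are disjoint, so their values $s(I)$ sum to at most $4m$, and the level takes space $O(m)$. Since $s(J)\le\min\{s/2,\,s^{1-\gamma/2}\}$, there are $O(\log\log m)$ levels.

\paragraph{Preprocessing time}
Run Dijkstra's algorithm from each node of $P$ to obtain all distances and all edges $\nxt(v,q)$. For a block $I$, scanning these values, traversing one forest per child and sorting the vectors takes time $O(|I|\,m\log m)$. The total over all levels is $O(|P|\,m\log^2m)$.

\subsection{Query Algorithm}

We descend from $P$ through the blocks that meet $X$. On entering a block $I$, we know $g_I(v)$ and its distance from $v$. If $I$ is a singleton, its node is the gate, and we have the exact answer. If $\sigma_I\le\delta$, we answer for all of $X\cap I$ by~\eqref{eq:gate} and by~\eqref{eq:read} applied to the gate. The error is at most $3\delta$. Otherwise we {\em open} $I$: we find the gates of its children with $O(\tau^2)$ lookups, and we enter the children that meet $X$.

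\paragraph{Running time}
A block is opened only if $\sigma_I>\delta$, that is, only if $\tau^2<\ell_I/\delta$. So its length pays for opening it. The opened blocks on one level span disjoint subpaths, and each meets the subpath of length $\ell$ that contains $X$. All but two of them lie inside this subpath, and these cost $O(\ell/\delta)$ lookups together. The other two cost $O(\tau^2)=O(m^\gamma)$ each. Passing down and answering the nodes of $X$ costs $O(|X|)$ lookups per level. Multiplying by $O(\log\log m)$ levels and by $O(\log m)$ time per lookup proves Lemma~\ref{lem:path}. \qed

\section{Conclusion}

Sommer's tradeoffs follow from the ordinary shortest-path separator recursion and two counts, which both come from Lemma~\ref{lem:cross}: a facial path has few distance patterns, and the first edges towards it change rarely. The price of the simpler argument lies in the constants. With our crude count of patterns, the exponent $c$ is in the hundreds, so we do not suggest that the construction is practical as it stands.

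\end{document}
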